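\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Minimax Risk of Additive Functional Estimation:\\ Exact Constants and Arbitrary Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the estimation of $\theta(P;\phi)=\sum_{i=1}^k\phi(p_i)$ from $n$ independent samples of a distribution $P$ on $k$ symbols. Earlier work describes the minimax quadratic risk up to constant factors in terms of the divergence speed $p^\alpha$ of a fourth or sixth derivative of $\phi$. Assuming only the second divergence speed, we determine the risk up to a factor $1+o(1)$. The result covers every $\alpha\in(0,2)$ and every sequence of alphabet sizes, with $k\to\infty$ required only when $\alpha\le1/2$. In particular, it gives the exact asymptotic minimax risk for Shannon entropy and for power sums. We also treat functions with no regularity at all. For every bounded $\phi$, $n\ge1$ and $k\ge3$, the risk equals the value of an explicit convex program up to absolute constants.
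\end{abstract}

\section{Introduction}

Denote by $\cM_k$ the set of probability vectors $P=(p_1,\dots,p_k)$. We observe $n$ independent samples $X_1,\dots,X_n$ from an unknown $P\in\cM_k$, and $N_i$ is the number of samples equal to $i$. For a known $\phi:[0,1]\to\R$, the target and its minimax risk are
\[
\theta(P)=\theta(P;\phi)=\sum_{i=1}^k\phi(p_i),\qquad
R^*(n,k;\phi)=\inf_{\hat\theta}\sup_{P\in\cM_k}\E\big(\hat\theta-\theta(P)\big)^2 .
\]
The main examples are Shannon entropy and the power sums $\sum_ip_i^\alpha$. Fukuchi and Sakuma \cite{FS17,FS18a,FS18b} studied $R^*$ through the following notion.

\begin{definition}[Divergence speed]
Let $\phi$ be continuous on $[0,1]$ and $\ell$ times differentiable on $(0,1)$. Its $\ell$th divergence speed is $p^\alpha$ if $|\phi^{(\ell)}(p)|-W_\ell\,p^{\alpha-\ell}$ is bounded on $(0,1)$ for some $W_\ell>0$.
\end{definition}

We answer two questions that their rates leave open. What is the exact asymptotic value of $R^*$ under this condition? What determines $R^*$ when the condition is dropped?

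\subsection{Related Work}

For entropy with $k\lesssim n\ln n$, Jiao et al.\ \cite{JVHW15} and Wu and Yang \cite{WY16} found the rate $k^2/(n\ln n)^2+(\ln k)^2/n$. The paper \cite{JVHW15} also treats power sums. The main theorem of \cite{FS18a} states the rate
\begin{equation}\label{eq:old}
\frac{k^2}{(n\ln n)^{2\alpha}}+\frac1n
\end{equation}
when the sixth divergence speed is $p^\alpha$, $\alpha\in(1,3/2)$ and $n\gtrsim k^{1/\alpha}/\ln k$. The longer paper \cite{FS18b} adds $\alpha=1$ and poses the case $\alpha\le1/2$, $k\lesssim\ln^4n$ as an open problem. Hao and Orlitsky \cite{HO19} give upper bounds for general smooth additive functionals. Adibi and Krysta \cite{AK26} determine the order of the sample complexity for logarithms of additive functionals. None of these works identifies the leading constant of the large-alphabet risk.

The closest exact result that we know is due to Cai and Low \cite{CL11}. They showed that Bernstein's constant governs the estimation of the $\ell_1$ norm of bounded Gaussian means; for unbounded means they obtained the rate. The duality between approximation and priors used there, and here, goes back to Lepski, Nemirovski and Spokoiny \cite{LNS99}. For Fourier truncation and degenerate $U$-statistics as tools for bias reduction, see \cite{ZLZ21} and its references.

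For general functionals, Valiant and Valiant \cite{VV11} used linear programming duality to show that linear estimators have nearly optimal sample complexity under a Lipschitz condition. Polyanskiy and Wu \cite{PW19} developed a duality between bias--variance optimization and $\chi^2$ testing bounds, which covers separable functionals of independent observations. Our Lemma~\ref{lem:dualpoi} adapts their idea.

\subsection{Our Contribution}

\begin{table}[ht]
\centering
\caption{Summary of results. The quantities $\Delta_m$, $V_m$ and $K$ are defined below.}\label{tbl}
\medskip
\begin{tabular}{lll}
\hline
function & minimax risk & alphabet size\\
\hline
$\alpha\in(0,1/2]$ & $\sim\Delta_k^2$ & $k\to\infty$\\
$\alpha\in(1/2,1)$ & $\sim\max_m\{\Delta_m^2+V_{k-m}/n\}$ & any $k\ge2$\\
$\alpha\in[1,2)$ & $\sim\Delta_k^2+V_k/n$ & any $k\ge2$\\
any bounded $\phi$ & $\asymp K(n,k;\phi)$, absolute constants & any $k\ge3$\\
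\hline
\end{tabular}
\end{table}

Table~\ref{tbl} lists the results. First, Theorem~\ref{thm:exact} gives the exact asymptotic risk under the second divergence speed. We replace polynomial approximation on a short interval by band-limited approximation in the variable $\sqrt p$. The upper and lower bounds then meet at the bandwidth $2\sqrt{n\ln(k\wedge n)}$.

This theorem also corrects the ranges of two earlier statements. The rate \eqref{eq:old} holds only for $k=O(n\ln n)$. For larger $k$ the risk saturates and still tends to zero, which agrees with the consistency of the plugin estimator \cite{JVHW17}. For $\alpha\le1/2$, the factor $\ln n$ in the rate of \cite{FS17,FS18b} must be replaced by $\ln k$; this matters when $\ln k=o(\ln n)$.

Second, Theorem~\ref{thm:all} characterizes the risk of every bounded $\phi$ at every fixed sample size. It needs no continuity, and its upper and lower bounds use the same $n$.

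\noindent{\bfseries Notations.}
We write $a\lesssim b$ if $a$ is at most a constant times $b$, $a\asymp b$ if also $b\lesssim a$, and $a\sim b$ if $a/b\to1$. Minimum and maximum are $\wedge$ and $\vee$, and $(n)_j=n(n-1)\cdots(n-j+1)$. For a measure $\nu$, put $\nu(g)=\int g\,d\nu$ and $\hat\nu(\xi)=\nu(e^{-ix\xi})$. In the analysis for Theorem~\ref{thm:exact} we fix $\eps\in(0,1/8)$. Implicit constants there may depend on $\phi$ and $\eps$, while $C$ depends only on $\phi$. In the analysis for Theorem~\ref{thm:all}, all constants are absolute.

\section{Preliminaries}

Proofs of all lemmas are given in the appendices.

\subsection{The Singular Part of $\phi$}

Let the second divergence speed of $\phi$ be $p^\alpha$, where $\alpha\in(0,2)$. Put $\phi_\alpha(p)=p^\alpha$ for $\alpha\ne1$, and $\phi_1(p)=p\ln p$. By Darboux's theorem, $\phi''$ has constant sign near $0$. Hence
\[
\phi=\pm A\phi_\alpha+\psi,\qquad \psi''\text{ bounded},
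\]
where $A=W_2/|\alpha(\alpha-1)|$ for $\alpha\neq1$ and $A=W_2$ for $\alpha=1$. The same argument shows that the $\ell$th divergence speed, for any $\ell>2$, implies the second. In the lemmas and proofs we normalize so that $\phi=\phi_\alpha+\psi$ and $\psi(0)=0$.

For $t\in(0,1]$, let $h(t)$ equal $t^{\alpha-1}$, $1+\ln(1/t)$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then $h$ is nonincreasing, $h(st)\le h(s)h(t)$, and $|\phi'(p)|+|p\phi''(p)|\lesssim h(p)$. Considering $t\ge\tau$ and $t<\tau$ separately gives
\begin{equation}\label{eq:h}
t\,h(t)^j\lesssim h(\tau)^j(\tau+t)\qquad(t,\tau\in(0,1])
\end{equation}
for $j=1$, and also for $j=2$ when $\alpha>1/2$.

\subsection{Approximation by Entire Functions}

Let $\cE_\tau$ be the even entire functions of exponential type at most $\tau$ that are real on $\R$. Put $DF(z)=F'(z)/(2z)$. The Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Boas} says that a function of type at most $\tau$ in the closed upper half-plane, bounded by $1$ on $\R$, is bounded by $e^{\tau\im z}$. Apply it to $F(z)(z+i)^{-s}$ and use Cauchy's estimates. If $F\in\cE_\tau$, $\tau\le2$ and $|F(x)|\le(1+|x|)^s$ on $\R$, we get for fixed $s\in\R$ and $l\ge0$
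\begin{equation}\label{eq:PL}
|F^{(l)}(z)|\lesssim(1+|z|)^se^{\tau|\im z|},\qquad
|D^lF(z)|\lesssim(1+|z|)^{s-l}e^{\tau|\im z|}.
\end{equation}

Let $f(x)=\phi_\alpha(x^2)$. Call a pair $a,b\ge0$ \emph{feasible} if some $F\in\cE_1$ satisfies $|f(x)-F(x)|\le a+bx^2$ on $\R$. Define
\[
B(\kappa)=\inf\{\kappa a+b:(a,b)\text{ feasible}\},\qquad
\beta_\alpha=\inf_{F\in\cE_1}\sup_{x\in\R}|\phi_\alpha(x^2)-F(x)|.
\]
For example, $\beta_{1/2}=0.2801\ldots$ is Bernstein's constant.

Fix $\gamma\in(0,1/2]$, with $\gamma^2\le\alpha-1$ if $\alpha>1$. Fix an even real Schwartz function $\Psi$ whose Fourier transform is supported in $[-\gamma,\gamma]$ and equals $1$ near $0$. Fix also a Schwartz function $\chi\in\cE_1$ with $0\le\chi\le\chi(0)=1$. Put
\[
F_0=f*\Psi,\qquad f_0=f-F_0,\qquad \chi_\eps(x)=\chi(\eps x).
\]

\begin{lemma}\label{lem:F0}
We have $F_0\in\cE_\gamma$. The function $f_0$ and its derivatives decay faster than every power as $|x|\to\infty$. In particular, on $\R$,
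\[
(1-\chi_\eps)|f_0|\le C\eps^2(1\wedge x^2),\qquad |D^2F_0(x)|\lesssim(1+|x|)^{2\alpha-4}.
\]
\end{lemma}

\begin{lemma}\label{lem:B}
The function $B$ is concave and nondecreasing, $B(0)=0$, and $B(\kappa)\asymp(1\wedge\kappa)\,h(1\wedge\kappa^{-1})$. The pair $(\beta_\alpha,0)$ is feasible, and $B(\kappa)/\kappa\to\beta_\alpha\in(0,\infty)$ as $\kappa\to0$. If $\alpha>1$, then $B(\kappa)\to\beta_{\alpha-1}$ as $\kappa\to\infty$.
\end{lemma}

\subsection{The Variance Term}

Put $V_0=V_1=0$. For $\alpha>1/2$, let $V(P)$ be the variance of $\phi'(p_X)$ when $X\sim P$, and let $V_m=\sup_{P\in\cM_m}V(P)$.

\begin{lemma}\label{lem:V}
Let $\alpha>1/2$ and $k\ge2$.
\begin{enumerate}
\item[(a)] $V_k\asymp h(1/k)^2$.
\item[(b)] As $k\to\infty$, $V_k\sim(\ln k)^2/4$ if $\alpha=1$, and $V_k$ converges if $\alpha>1$.
\item[(c)] If $P,P'\in\cM_k$ and $\|P-P'\|_1\le\delta\le1$, then $|V(P)-V(P')|\lesssim\delta h(\delta)^2V_k$.
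\end{enumerate}
\end{lemma}

\subsection{Separable Estimators}

The next lemma comes from Hoeffding's decomposition \cite{Hoe48}. A Poisson counterpart of its first bound appears in \cite{AK26}.

\begin{lemma}\label{lem:hoeffding}
Let $g:\{0,\dots,n\}\to\R$ and $Q(p)=\E g(\Bin(n,p))$. Write
\[
\sum_ig(N_i)=\sum_iQ(p_i)+\sum_iQ'(p_i)\Big(\frac{N_i}n-p_i\Big)+U .
\]
Then
\[
\E U^2\le\sum_i\sum_{j=2}^n\frac{p_i^jQ^{(j)}(p_i)^2}{j!\,(n)_j},\qquad
\Var\sum_ig(N_i)\le2\sum_i\Var g(N_i).
\]
\end{lemma}

\section{Main Results}

For $n,k\ge2$ and $0\le m\le k$, define
\[
L=\ln(k\wedge n),\qquad T=4nL,\qquad \Delta_m=A\,T^{1-\alpha}B(m/T).
\]

\begin{theorem}\label{thm:exact}
Suppose that the second divergence speed of $\phi$ is $p^\alpha$ for some $\alpha\in(0,2)$. Let $n\to\infty$, and let $k=k_n\ge2$ be any sequence, with $k_n\to\infty$ if $\alpha\le1/2$. Then $R^*(n,k;\phi)\sim\rho$, where
\[
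\rho=\begin{cases}
\Delta_k^2,&0<\alpha\le1/2,\\[2pt]
\max_{0\le m\le k}\{\Delta_m^2+V_{k-m}/n\},&1/2<\alpha<1,\\[2pt]
\Delta_k^2+V_k/n,&1\le\alpha<2.
\end{cases}
\]
\end{theorem}

The maximum in the middle case appears because the two sources of error compete for the same symbols. Lemmas~\ref{lem:B} and~\ref{lem:V} make the formula concrete. For $\alpha\in(1,3/2)$, the range of \eqref{eq:old}, they give
\[
R^*\sim\frac{A^2\beta_\alpha^2k^2}{(4n\ln k)^{2\alpha}}+\frac{V_k}n\quad\text{if }\frac k{n\ln n}\to0,\qquad
R^*\sim\frac{A^2\beta_{\alpha-1}^2}{(4n\ln n)^{2\alpha-2}}\quad\text{if }\frac k{n\ln n}\to\infty,
\]
and $B$ describes the transition. For Shannon entropy with $k\to\infty$ and $k=o(n\ln n)$,
\[
R^*\sim\Big(\frac{\beta_1k}{4n\ln k}\Big)^2+\frac{(\ln k)^2}{4n}.
\]
We also settle the small-alphabet problem of \cite{FS18b}.

\begin{corollary}\label{cor:small}
If the second divergence speed of $\phi$ is $p^\alpha$ with $\alpha\in(0,1/2]$, then for all large $n$, uniformly in $k\ge2$,
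\[
R^*(n,k;\phi)\asymp\frac{k^2}{(n\ln k)^{2\alpha}}\wedge k^{2-2\alpha}.
\]
\end{corollary}

For the second result, put $w(p)=p+1/k$, let $N\sim\Bin(n,p)$, and define
\[
K(n,k;\phi)=\inf_{c\in\R,\ g:\{0,\dots,n\}\to\R}\ \sup_{p\in[0,1]}
\left\{\frac{(\E g(N)-\phi(p)-cp)^2}{w(p)^2}+\frac{\Var g(N)}{w(p)}\right\}.
\]
This is a convex program in $n+2$ variables.

\begin{theorem}\label{thm:all}
There is an absolute constant $c_0>0$ such that, for every bounded $\phi:[0,1]\to\R$, every $n\ge1$ and every $k\ge3$,
\[
c_0K(n,k;\phi)\le R^*(n,k;\phi)\le8K(n,k;\phi).
\]
The upper bound uses only estimators of the form $\sum_ig(N_i)-c$.
\end{theorem}

\noindent{\bfseries Orders of magnitude.}
To prove Theorem~\ref{thm:exact}, put $\kappa=k/T$ and $M=h(1\wedge\kappa^{-1})$. Passing to subsequences, we may assume that $k$ is constant or tends to infinity, and that $\kappa\to0$ or $\kappa\gtrsim1$. Lemmas~\ref{lem:B} and~\ref{lem:V} give
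\begin{equation}\label{eq:orders}
\Delta_k\asymp M(k\wedge T)T^{-\alpha},\qquad \rho\asymp\Delta_k^2+h(1/k)^2/n .
\end{equation}
For $\alpha\le1/2$, the second relation uses $L\le k$. For $\alpha>1/2$, we also obtain
\begin{equation}\label{eq:regimes}
\Delta_k^2=o(1/n)\ \text{ if $k$ is constant or }\alpha\ge\tfrac32,\qquad
V_k/n=o(\Delta_k^2)\ \text{ if }\kappa\gtrsim1\text{ and }\alpha<\tfrac32.
\end{equation}

\section{Estimators and Upper Bound Analysis}

\subsection{The Band-Limited Estimator}

Choose a feasible pair with $\kappa a+b\le(1+\eps)B(\kappa)$ and a corresponding $F_*\in\cE_1$. If $\kappa\to0$, choose $(a,b)=(\beta_\alpha,0)$, which is allowed for large $n$. Note that $1+a+b\lesssim M$. Set
\[
G=\chi_\eps(F_*-F_0),\qquad F=F_0+G.
\]
Then $G\in\cE_{1+\eps}$ and $|G(x)|\lesssim M(1+|x|)^{-2}$. Since $f-F=\chi_\eps(f-F_*)+(1-\chi_\eps)f_0$,
\begin{equation}\label{eq:approx}
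|f(x)-F(x)|\le\chi_\eps(x)(a+bx^2)+C\eps^2(1\wedge x^2).
\end{equation}

Let $S=(1-4\eps)T$. The function $H(z)=S^{-\alpha}F(\sqrt{Sz})$ is entire because $F$ is even. Let $Q(z)=\sum_{j\le d}c_jz^j$ be its Taylor polynomial at $0$ of degree $d=\lfloor n^{3/4}\rfloor$. Our estimator is
\begin{equation}\label{eq:est}
\hat\theta=\sum_{i=1}^k\bigg(\sum_{j=0}^dc_j\frac{(N_i)_j}{(n)_j}+\psi\Big(\frac{N_i}n\Big)\bigg)-\one_{\alpha=1}\ln S .
\end{equation}
The following variance estimate is where the constant $4$ in $T$ enters.

\begin{lemma}\label{lem:energy}
For large $n$, all $p\in[0,1]$ and $x=\sqrt{Sp}$,
\[
\sum_{j\ge2}\frac{p^jH^{(j)}(p)^2}{j!\,(n-d)^j}\lesssim
\frac{(1+L)^{11}}{T^{2\alpha}}\Big(M^2e^{(1-2\eps)L}(1\wedge x^2)+e^{\gamma^2L}x^4(1+x)^{4\alpha-8}\Big).
\]
\end{lemma}

\subsection{Bias and Variance Analysis}

\begin{proposition}\label{prop:upper}
In the setting of Theorem~\ref{thm:exact}, the worst-case risk of \eqref{eq:est} is at most $(1+C\eps+o(1))\rho$.
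\end{proposition}

\begin{proof}
All estimates below are uniform in $P$. Put $x_i=\sqrt{Sp_i}$ and $t_i=1\wedge x_i^2$. Then $\sum_ix_i^2\le T$, $\sum_it_i\le k\wedge T$, and
\[
\phi_\alpha(p_i)=S^{-\alpha}f(x_i)-\one_{\alpha=1}\,p_i\ln S.
\]
With $\bias(P)=S^{-\alpha}\sum_i(F-f)(x_i)$, Lemma~\ref{lem:hoeffding} gives
\[
\hat\theta-\theta(P)=\bias(P)+\sum_i(Q-H)(p_i)+\sum_i(Q'+\psi')(p_i)\Big(\frac{N_i}n-p_i\Big)+U+U_\psi .
\]
Here $U_\psi$ is the Taylor remainder for $\psi$. It satisfies $|U_\psi|\lesssim\sum_i(N_i/n-p_i)^2$, so $\E U_\psi^2\lesssim n^{-2}$.

\emph{Truncation.} By \eqref{eq:PL}, $|H|\lesssim MT^{-\alpha}e^{C\sqrt T}$ on $|z|\le4$. Therefore
\[
\eta:=\sup_{|z|\le2}|H-Q|\lesssim MT^{-\alpha}e^{C\sqrt T}2^{-d}=o(\Delta_k/n).
\]
On $[0,1]$, Schwarz's lemma gives $|(H-Q)(p)|\le\eta p$, and Cauchy's estimate gives $|(H-Q)^{(j)}|\le j!\,\eta$. So the second term is at most $\eta$ in absolute value. Replacing $Q'$ by $H'$ in the third term costs at most $\eta$ in $L^2$.

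\emph{Higher-order terms.} For $j\le d$ we have $(n)_j\ge j!\vee(n-d)^j$. Thus $\E U^2$ is at most $2d\eta^2$ plus twice the sum over $i$ of the series in Lemma~\ref{lem:energy}. As $e^L\le k\wedge T$, the first term of that lemma contributes
\[
\lesssim T^{-2\alpha}M^2(k\wedge T)e^{(1-\eps)L}\lesssim\Delta_k^2e^{-\eps L}=o(\rho).
\]
For constant $k$ the last step uses \eqref{eq:regimes}. If $\alpha\le1$, the second term of the lemma is at most the first. If $\alpha>1$, use $x_i^4(1+x_i)^{4\alpha-8}\lesssim x_i^2(1+T^{2\alpha-3})$. The second term then contributes
\[
\lesssim(T^{1-2\alpha}+T^{-2})\,n^{\gamma^2}(\ln n)^{11}=o(1/n)
\]
by the choice of $\gamma$. Hence $\E U^2=o(\rho)$.

\emph{The linear term.} Only symbols with $p_i>0$ matter. Suppose $\alpha>1/2$. Up to a constant independent of $i$, the coefficient $(H'+\psi')(p_i)$ differs from $\phi'(p_i)$ by $S^{1-\alpha}(G'-f_0')(x_i)/(2x_i)$. We have $G'(x_i)^2\lesssim M^2t_i$ and $f_0'(x_i)^2\lesssim t_ih(t_i)^2$. By \eqref{eq:h} with $\tau=1\wedge\kappa^{-1}$, this difference contributes a variance of at most
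\[
\frac{S^{1-2\alpha}}{4n}\sum_i(G'-f_0')(x_i)^2\lesssim LT^{-2\alpha}M^2(k\wedge T)\asymp\frac{L\,\Delta_k^2}{k\wedge T}=o(\rho).
\]
Suppose instead $\alpha\le1/2$. Then $F'(x_i)^2\lesssim M^2t_i$ by Lemma~\ref{lem:F0}, so the same bound applies to the whole $H'$ term. The $\psi'$ term has variance $O(1/n)=o(\rho)$.

\emph{Bias.} By \eqref{eq:approx},
\[
|\bias(P)|\le S^{-\alpha}\big(ka+Tb+C\eps^2(k\wedge T)\big)\le(1+C\eps)\Delta_k .
\]
Altogether,
\begin{equation}\label{eq:risk}
\E(\hat\theta-\theta(P))^2\le\bias(P)^2+V(P)/n+o(\rho),
\end{equation}
where $V(P)$ is omitted if $\alpha\le1/2$. With \eqref{eq:regimes}, this proves the claim except when $\alpha\in(1/2,1)$ and $\kappa\to0$.

In that case $(a,b)=(\beta_\alpha,0)$. Fix $x_0$ with $\chi_\eps\le\eps$ on $[x_0,\infty)$, and let $m=\#\{i:x_i\le x_0\}$. By \eqref{eq:approx} and Lemma~\ref{lem:B},
\[
|\bias(P)|\le S^{-\alpha}(\beta_\alpha m+C\eps k)\le\Delta_m+(C\eps+o(1))\Delta_k .
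\]
These $m$ symbols have total mass at most $kx_0^2/S\to0$. Conditioning $P$ on the other symbols and applying Lemma~\ref{lem:V}(c) gives $V(P)\le V_{k-m}+o(V_k)$. Now \eqref{eq:risk} completes the proof.
\end{proof}

\subsection{Upper Bound for Arbitrary $\phi$}

Suppose $(c,g)$ has value $K'$ in the program defining $K$. Since $\sum_iw(p_i)=2$, the estimator $\sum_ig(N_i)-c$ has squared bias at most $4K'$. By Lemma~\ref{lem:hoeffding}, its variance is at most $4K'$. This proves the upper bound in Theorem~\ref{thm:all}.

\section{Lower Bound Analysis}

\subsection{Lower Bound with the Exact Constant}

The priors come from a signed measure whose Fourier transform vanishes near the origin.

\begin{lemma}\label{lem:dual}
For every $\kappa'>0$ there is an even signed measure $\mu_*$ on $\R$ such that $|\mu_*|(1)\le\kappa'$, $|\mu_*|(x^2)\le1$, $\hat\mu_*=0$ on $[-1,1]$, and $\mu_*(f_0)\ge B(\kappa')$.
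\end{lemma}

The next lemma replaces the usual moment-matching bound for Poisson mixtures.

\begin{lemma}\label{lem:mixture}
Let $v\ge2$ and $q_r(x)=\Pr\{\Poi(x^2/(4v))=r\}$. Let $\mu$ be an even signed measure with all moments finite and $\hat\mu=0$ on $[-1+\eps,1-\eps]$. Then there is a positive measure $\omega$ on $\R$ such that
\[
|\mu(q_r)|\le2e^{-(1-2\eps)v/2}\,\omega(q_r)\quad(r\ge0),\qquad
\omega(1+x^8)\lesssim v^8|\mu|(x^2+x^{10}).
\]
\end{lemma}

\begin{proposition}\label{prop:lower}
In the setting of Theorem~\ref{thm:exact}, let $m\ge0$ and $j\ge1$ be integer sequences with $m+j\le k$. Assume that $m=0$ or $m\to\infty$. Assume also that $j=1$, or that $\alpha>1/2$ and $m/T\to0$. Then
\[
R^*(n,k;\phi)\ge\Delta_m^2+V_j/n-o(\rho).
\]
\end{proposition}

\begin{proof}
In this proof put
\[
n_1=(1+\eps)n,\qquad v=(1+4\eps)L,\qquad S=4n_1v,\qquad \bar m=m\wedge T.
\]
We give random weights to some \emph{light} symbols and to $j$ \emph{heavy} symbols. Given the weights, each symbol has an independent Poisson count whose mean is $n_1$ times its weight.

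\emph{Light symbols.} If $m=0$ there are none, and we set $s=0$ and $\mu=0$. Otherwise $L\to\infty$. Take $\mu_*$ from Lemma~\ref{lem:dual} with $\kappa'=m/T$, and put $\mu=\chi_\eps\mu_*$. Then $\hat\mu=0$ on $[-1+\eps,1-\eps]$, so $\mu(1)=\mu(x^2)=0$. Also $\mu*\Psi=0$, so $\mu(F_0)=0$. Since $|\mu_*|(1\wedge x^2)\le\bar m/T$, Lemma~\ref{lem:F0}, the decay of $\chi_\eps$ and \eqref{eq:h} give
\begin{equation}\label{eq:mu}
\mu(f)\ge(1-C\eps)B(m/T),\qquad |\mu|(x^2+x^{10})\lesssim\frac{\bar m}T,\qquad
|\mu|(|f|+f^2)\lesssim\frac{M(k\wedge T)}T .
\end{equation}
Let $\mu_\pm$ be the Jordan parts of $\mu$, take $\omega$ from Lemma~\ref{lem:mixture}, and set
\[
\nu_\pm=2(1-\eps)T\mu_\pm+Tv^{-9}\omega .
\]
Note that $Tv^{-9}\omega(1+x^8)=o(\bar m)$. Draw a uniform sign $\zeta$, and then a Poisson point process $\{x_l\}$ with intensity $\nu_\zeta$, listed in random order. The light weights are $x_l^2/S$.

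The expected number of light symbols is at most $(1-\eps+o(1))m$. So there are at most $m$ of them with probability tending to one. Their expected total weight $s=\nu_\pm(x^2)/S$ is the same for both signs. It satisfies $s\le1-\eps+o(1)$ and $s\lesssim\bar m/T$.

The numbers of light symbols with counts $r=0,1,\dots$ are independent Poisson variables with means $\nu_\zeta(q_r)$, and they are sufficient for $\zeta$. By Lemma~\ref{lem:mixture},
\[
\sum_r\Big(\sqrt{\nu_+(q_r)}-\sqrt{\nu_-(q_r)}\Big)^2
\le\sum_r\frac{T^2\mu(q_r)^2}{Tv^{-9}\omega(q_r)}
\lesssim v^{17}\,\bar m\,e^{-(1+\eps)L}\to0,
\]
because $(1-2\eps)(1+4\eps)\ge1+\eps$ and $\bar m\le4Le^L$. Hence the total variation distance between the two laws of the light counts tends to zero.

\emph{Heavy symbols.} If $j=1$, put $P^\circ=(1)$ and $u_1=0$. Otherwise, mix a near-maximizer of $V$ on $\cM_j$ with a small fixed amount of the uniform distribution. By Lemma~\ref{lem:V}(c), this gives $P^\circ\in\cM_j$ with $p_i^\circ\gtrsim1/j$ and $V(P^\circ)\ge V_j-\eps V_k$. Put
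\[
u_i=V_k^{-1/2}\Big(\phi'(p_i^\circ)-\sum_lp_l^\circ\phi'(p_l^\circ)\Big),\qquad
I=\sum_ip_i^\circ u_i^2=\frac{V(P^\circ)}{V_k}\le1 .
\]
Then $|u_i|\lesssim1$. In both cases, independently draw $t$ from the density $t_0^{-1}\cos^2(\pi t/(2t_0))$ on $[-t_0,t_0]$, where $t_0=\pi/\sqrt\eps$. This density has Fisher information $\eps$. The heavy weights are
\[
w_i(t)=(1-s)\,p_i^\circ\,(1+tu_i/\sqrt n),
\]
and they sum to $1-s$. Let $y(t)=\sum_i\phi(w_i(t))$.

If $j>1$, then $s\to0$, so $w_i(t)/p_i^\circ\to1$ uniformly. Hence $\phi'(w_i(t))-\phi'(p_i^\circ)=o(\sqrt{V_k})$, and $y'(t)=\sqrt{V_k/n}\,(I+o(1))$ uniformly. The Fisher information about $t$ in the heavy counts is at most $I+\eps+o(1)$. The van Trees inequality \cite{GL95} bounds the Bayes risk for $y(t)$ below by $(\E y'(t))^2$ divided by the sum of the mean Fisher information and the prior's information. Thus every estimator $\hat y$ based on the heavy counts and independent randomness satisfies
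\begin{equation}\label{eq:vt}
\E(\hat y-y(t))^2\ge\frac{V_k}n\Big(\frac{I^2}{I+2\eps}-o(1)\Big)\ge\frac{V_j}n-(C\eps+o(1))\rho .
\end{equation}
The final bound is trivially true for $j=1$.

\emph{The functional.} Let $\Lambda$ be the total weight, and let $P$ be the vector of weights divided by $\Lambda$. For either sign, $\Lambda$ has mean $1$ and variance $\lesssim\bar m/T^2=o(1/n)$. With probability tending to one there are at most $k$ weights, each at most $1$. By \eqref{eq:h}, dividing by $\Lambda$ then changes the sum of the values of $\phi$ by $O(|\Lambda-1|h(1/k))=o_{\Pr}(\sqrt\rho)$.

For a light weight,
\[
\phi(x^2/S)=S^{-\alpha}f(x)+(\psi'(0)-\one_{\alpha=1}\ln S)\,x^2/S+O(x^4/S^2).
\]
Sum over the light symbols, with $\zeta$ fixed. By \eqref{eq:mu}, the first sum has variance $\lesssim T^{-2\alpha}M(k\wedge T)=o(\rho)$. The second has a mean that does not depend on $\zeta$. Its variance is $o(1/n)$ if $\alpha\ne1$. If $\alpha=1$, its variance is
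\[
\lesssim\frac{\bar m}T\cdot\frac{(\ln T)^2}T=o(\Delta_kn^{-1/2})=o(\rho).
\]
The third sum is $O_{\Pr}(1/T)$. Therefore $\theta(P)=Y+o_{\Pr}(\sqrt\rho)$, where
\[
Y=c+\zeta\delta+y(t),\qquad \delta=(1-\eps)S^{-\alpha}T\mu(f),
\]
and $c$ is deterministic. By \eqref{eq:mu}, $(1-C\eps)\Delta_m\le\delta\lesssim\Delta_k$. In particular, $Y$ ranges in a deterministic interval of length $O(\sqrt\rho)$.

\emph{Reduction.} Take an estimator for $n$ samples with worst-case risk $R$. With probability tending to one, there are at most $m$ light symbols and the total count is at least $n$. On this observable event, order the observations at random and apply the estimator to the first $n$. Given the weights, these are independent samples from $P$. Project the result onto the interval above, and output its midpoint when the event fails. The resulting statistic $\tilde\theta$ satisfies
\[
\big(\E(\tilde\theta-Y)^2\big)^{1/2}\le\sqrt R+o(\sqrt\rho).
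\]
Its loss is $O(\rho)$. Hence generating the light counts from $\nu_+$ regardless of $\zeta$ changes its risk by $o(\rho)$. After this change, $\zeta$ is independent of $(\tilde\theta,t)$, and the risk equals $\delta^2+\E(\tilde\theta-c-y(t))^2$. By \eqref{eq:vt},
\[
R\ge\Delta_m^2+V_j/n-(C\eps+o(1))\rho .
\]
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, use Proposition~\ref{prop:lower}, the relations \eqref{eq:regimes}, and the inequality $\Delta_m\ge(m/k)\Delta_k$, which follows from concavity.
\begin{itemize}
\item If $\alpha\le1/2$, or if $\alpha<3/2$ and $\kappa\gtrsim1$, take $(m,j)=(k-1,1)$.
\item If $k$ is constant or $\alpha\ge3/2$, take $(m,j)=(0,k)$.
\item In the remaining cases $k\to\infty$ and $\kappa\to0$. For $\alpha\ge1$, take $j=\lceil k/\ln k\rceil$ and $m=k-j$. Then $V_j\sim V_k$ by Lemma~\ref{lem:V}(b).
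\item For the remaining cases with $\alpha<1$, take $m$ attaining the maximum in $\rho$, replacing $k$ by $k-1$ if necessary, and $j=k-m$. On a subsequence where $m$ is bounded, $\Delta_m^2=o(1/n)$, so $m$ may be replaced by $0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The stated rate is $\asymp\Delta_k^2$. By Theorem~\ref{thm:exact} and a subsequence argument, it suffices to treat constant $k$. In that case every term in the proof of Proposition~\ref{prop:upper} contributes $O(\Delta_k^2+1/n)=O(n^{-2\alpha})$. For the lower bound, compare $(1,0,\dots,0)$ with $(1-\frac1{2n},\frac1{2n},0,\dots,0)$. Their sample laws are within total variation $1/2$, and their values of $\theta$ differ by $\asymp n^{-\alpha}$.
\end{proof}

\subsection{Lower Bound for Arbitrary $\phi$}

We turn any estimator into a point of the program defining $K$. Below, $N\sim\Bin(n,p)$ and $\tilde N\sim\Poi(np)$, and the bounds hold for all $p\in[0,1]$. The first lemma shows that a small risk forces regularity on $\phi$.

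\begin{lemma}\label{lem:plugin}
Let $k\ge3$, let $\phi$ be bounded, and let $R^*(n,k;\phi)<r^2$. After adding a linear function to $\phi$, we have $\E(\phi(N/n)-\phi(p))^2\lesssim r^2w(p)$.
\end{lemma}

\begin{lemma}\label{lem:dualpoi}
Suppose $\varphi(0)=0$, $\varphi^2\le r^2w$ and $R^*(n,k;\varphi)<r^2$. Then some bounded $g$ satisfies $|\E g(\tilde N)-\varphi(p)|\lesssim rw(p)$ and $\E g(\tilde N)^2\lesssim r^2w(p)$.
\end{lemma}

\begin{lemma}\label{lem:depoi}
For every bounded $g$ there is $\bar g:\{0,\dots,n\}\to\R$ such that $\E\bar g(N)^2\le2\E g(\tilde N)^2$ and $(\E\bar g(N)-\E g(\tilde N))^2\le4p\,\E g(\tilde N)^2$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Let $r>\sqrt{R^*(n,k;\phi)}$. Adding a linear function to $\phi$ changes neither $R^*$ nor $K$, so we may assume the conclusion of Lemma~\ref{lem:plugin}. Put $\varphi(p)=\phi(p)-\E\phi(N/n)$. Then $\varphi(0)=0$ and $\varphi^2\lesssim r^2w$.

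The statistic $\sum_i\phi(N_i/n)$ is unbiased for $\theta(P;\phi-\varphi)$, and its variance is $\lesssim r^2$ by Lemma~\ref{lem:hoeffding}. Subtracting it from an estimator of $\theta(P;\phi)$ shows $R^*(n,k;\varphi)\lesssim r^2$.

Apply Lemma~\ref{lem:dualpoi} with a constant multiple of $r$, and then Lemma~\ref{lem:depoi}. The statistic $\phi(N/n)+\bar g(N)$ estimates $\phi(p)$ with bias $\lesssim rw(p)$ and variance $\lesssim r^2w(p)$. Hence $K\lesssim r^2$.
\end{proof}

\section{Discussion}

Under the second divergence speed with $\alpha\in(0,2)$, the only case in which we obtain the order of the risk but not its constant is $\alpha\le1/2$ with $k$ bounded. The function $B$ is given by an extremal problem, and we have no closed form for it.

Both hypotheses of Theorem~\ref{thm:all} are needed. For $k=2$, the function $\phi(p)=\operatorname{sign}(p-1/2)$ has $R^*=0$ and $K>0$. For any $k$, a nonlinear solution of Cauchy's functional equation is unbounded and has $R^*=0$ and $K=\infty$.

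\appendix

\section{Proofs of the Preliminary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:F0}]
By the Paley--Wiener theorem, $|\Psi(z)|\lesssim(1+|z|)^{-J}e^{\gamma|\im z|}$ for every $J$. So $F_0\in\cE_\gamma$.

Fix $l\ge0$ and $J>l+4$, and let $|x|\ge2$. In $F_0^{(l)}(x)=\int f(x-y)\Psi^{(l)}(y)\,dy$, replace $f$ by its Taylor polynomial of degree $J-1$ at $x$. The result is exactly $f^{(l)}(x)$, because $\Psi$ has integral $1$ and vanishing higher moments. On $|y|\le|x|/2$ the Taylor error is $\lesssim|x|^{2\alpha-J}|y|^J$. On $|y|>|x|/2$ it is $\lesssim|y|^{J+4}$, and $\Psi^{(l)}$ decays rapidly. Thus $|f_0^{(l)}(x)|\lesssim|x|^{2\alpha-J}$.

The two consequences follow from $1-\chi_\eps\le C\eps^2x^2$ and $D^2f(x)=\phi_\alpha''(x^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
The pair $(\|f_0\|_\infty,0)$ is feasible. Hence $B$ is finite and $B(0)=0$. As an infimum of nondecreasing affine functions, $B$ is concave and nondecreasing.

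If $F$ witnesses the feasibility of $(a,b)$, then \eqref{eq:PL} gives
\[
|F(z)|+|F''(z)|\lesssim(1+a+b)(1+|z|)^4e^{|\im z|}.
\]
By Montel's theorem the feasible set is closed. So $(\beta_\alpha,0)$ is feasible, and $\beta_\alpha>0$ because $f$ is not smooth at $0$. We have $B(\kappa)\le\kappa\beta_\alpha$. As $\kappa\to0$, near-minimizers therefore have $b\to0$ and bounded $a$. Closedness gives $B(\kappa)/\kappa\to\beta_\alpha$. It follows that $B(\kappa)\asymp\kappa$ on $(0,1]$.

Let $\kappa\ge1$. For a feasible pair, $|F(0)|\le a$ and $F'(0)=0$, so
\[
|f(x)|\le2a+C(1+a+b)x^2\qquad(|x|\le1).
\]
At $x^2=1/\kappa$ this gives $h(1/\kappa)\le1+\kappa|f(\kappa^{-1/2})|\lesssim1+B(\kappa)\lesssim B(\kappa)$. Conversely, take $F=F_0-F_0(0)$ and put $t=1\wedge x^2$. By \eqref{eq:h}, $|f-F|\lesssim th(t)\lesssim h(1/\kappa)(1/\kappa+x^2)$. Hence $B(\kappa)\lesssim h(1/\kappa)$.

Finally, let $\alpha>1$. Multiplying or dividing by $x^2$ shows that $(0,b)$ is feasible exactly when $b\ge\beta_{\alpha-1}$. Thus $B\le\beta_{\alpha-1}$, and near-minimizers have $a\to0$ as $\kappa\to\infty$. Closedness gives the limit.
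\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
(a) The upper bound follows from \eqref{eq:h} with $\tau=1/k$. We have $V_2>0$, since otherwise $\phi'(p)=\phi'(1-p)$ for all $p$, whereas $\phi''$ is unbounded near $0$ and bounded near $1$. The distribution $(\frac12,\frac1{2k-2},\dots,\frac1{2k-2})$ gives
\[
V_k\ge\tfrac14\big(\phi'(\tfrac12)-\phi'(\tfrac1{2k-2})\big)^2 .
\]
Together with $V_k\ge V_2$, this proves the lower bound.

(b) For $\alpha>1$, $V_k$ is bounded and nondecreasing. For $\alpha=1$ we have $\phi'(p)=\ln p+O(1)$, and the last display gives the lower bound. Moreover $\Pr\{\ln(1/p_X)>\ln k+t\}\le e^{-t}$. So $\ln(1/p_X)$ is within $O(1)$ in $L^2$ of a variable in $[0,\ln k]$, and its standard deviation is at most $\frac12\ln k+O(1)$.

(c) For $j=1,2$, let $g_j(p)=p\phi'(p)^j$ and $g_j(0)=0$. Then $|g_j'|\lesssim h^j$. With $t_i=|p_i-p_i'|$,
\[
\sum_i|g_j(p_i)-g_j(p_i')|\lesssim\sum_i\int_0^{t_i}h^j\lesssim\sum_it_ih(t_i)^j\lesssim\delta h(\delta/k)^j\le\delta h(\delta)^jh(1/k)^j .
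\]
Now use $V(P)=\sum_ig_2(p_i)-(\sum_ig_1(p_i))^2$ and $|\sum_ig_1(p_i)|\lesssim h(1/k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hoeffding}]
The variable $g(N_i)$ is a symmetric multilinear polynomial in the indicators $\one_{X_t=i}$, and its value at $(p,\dots,p)$ is $Q(p)$. Expanding at $(p_i,\dots,p_i)$ gives
\[
g(N_i)=\sum_{J\subseteq\{1,\dots,n\}}\frac{Q^{(|J|)}(p_i)}{(n)_{|J|}}\prod_{t\in J}(\one_{X_t=i}-p_i).
\]
Terms with different $J$ are orthogonal. For a fixed $J$ of size $j\ge1$, the products indexed by $i$ have covariance matrix $\Gamma^{\circ j}$, the entrywise power of $\Gamma=\operatorname{diag}(P)-PP^\top$.

Clearly $\Gamma\preceq\operatorname{diag}(P)$, and $\Gamma\preceq2\operatorname{diag}(\Gamma_{ii})$ by diagonal dominance. The Schur product theorem gives $\Gamma^{\circ j}\preceq\operatorname{diag}(p_i^j)$ and $\Gamma^{\circ j}\preceq2\operatorname{diag}(\Gamma_{ii}^j)$. Summing over the $(n)_j/j!$ sets of each size proves both claims.
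\end{proof}

\section{Proof of Lemma~\ref{lem:energy}}

Assume $p>0$. Put $c^2=p/(n-d)$ and $\sigma^2=S/(4(n-d))$. Let $Z$ be a standard complex Gaussian, so that $\E Z^j\bar Z^l=j!\,\one_{j=l}$. Expanding $H''$ at $p$ gives
\begin{equation}\label{eq:gauss}
\sum_{j\ge2}\frac{c^{2j}H^{(j)}(p)^2}{j!}\le c^4\,\E|H''(p+cZ)|^2=16\sigma^4x^4S^{-2\alpha}\,\E|D^2F(z)|^2,
\end{equation}
where $z^2=S(p+cZ)=x^2+2\sigma xZ$ and $\operatorname{Re}z\ge0$.

We have $|z-x||z+x|=2\sigma x|Z|$. The triangle with vertices $z,x,-x$ has area $x|\im z|$, which is at most $\frac12|z-x||z+x|$. Also $|z+x|\ge x$. Hence
\[
|\im z|\le\sigma|Z|,\qquad |z-x|\le2\sigma|Z|,\qquad 1+|z|\ge\frac{1+x}{1+2\sigma|Z|}.
\]
By Lemma~\ref{lem:F0} and \eqref{eq:PL},
\[
|D^2F(z)|\lesssim M(1+|z|)^{-4}e^{(1+\eps)|\im z|}+(1+|z|)^{2\alpha-4}e^{\gamma|\im z|}.
\]
The density of $|Z|$ is $2re^{-r^2}$. Completing the square gives, for $0\le\tau\le2$,
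\[
\E(1+2\sigma|Z|)^8e^{2\tau\sigma|Z|}\lesssim(1+\sigma)^{17}e^{\tau^2\sigma^2}.
\]
Finally, $(1+\eps)^2\sigma^2\le(1-2\eps)L$ for large $n$, because $(1+\eps)^2(1-4\eps)<1-2\eps$. Substituting these bounds in \eqref{eq:gauss} proves the lemma.\qed

\section{Proofs of Lemmas~\ref{lem:dual} and~\ref{lem:mixture}}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
On the even continuous functions vanishing at infinity, consider the seminorm
\[
\|g\|=\inf\{\kappa'a+b:a,b\ge0,\ |g|\le a+bx^2\}\le\kappa'\|g\|_\infty .
\]
If $G\in\cE_1$ is a Schwartz function, then $\|f_0-G\|\ge B(\kappa')$, because $F_0+G\in\cE_1$. The Hahn--Banach theorem gives a linear functional that is dominated by $\|\cdot\|$, vanishes on all such $G$, and is at least $B(\kappa')$ at $f_0$.

By the Riesz theorem it is an even signed measure $\mu_*$ with $|\mu_*|(1)\le\kappa'$. Testing against functions with $|g|\le x^2$ gives $|\mu_*|(x^2)\le1$. The even continuous function $\hat\mu_*$ annihilates all even test functions supported in $(-1,1)$, so it vanishes on $[-1,1]$.
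\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
The function $q_r$ is entire and decays rapidly in horizontal strips. Direct substitution gives
\begin{equation}\label{eq:shift}
|q_r(x-iv)|=e^{v/2}\,q_r\big(\sqrt{x^2+v^2}\big).
\end{equation}
Fix a Schwartz function $J$ with $\hat J(\xi)=e^{-\xi}$ for $\xi\ge0$ and $\hat J(\xi)=0$ for $\xi\le-1$. Put $J_v(x)=v^{-1}e^{i(1-\eps)x}J(x/v)$. Since $\hat\mu$ vanishes on $[-1+\eps,1-\eps]$,
\[
\hat\mu(\xi)\hat J_v(\xi)=e^{(1-\eps)v}e^{-v\xi}\hat\mu(\xi)\one_{\xi>0}.
\]
The Fourier transform of $q_r(\cdot-iv)$ is $e^{v\xi}\hat q_r(\xi)$. By evenness and Parseval's identity,
\[
\mu(q_r)=\frac1\pi\int_0^\infty\hat q_r\hat\mu\,d\xi=2e^{-(1-\eps)v}\int q_r(x-iv)\,(\mu*J_v)(-x)\,dx .
\]
Let $\omega$ be the image of $|(\mu*J_v)(x)|\,dx$ under $x\mapsto\sqrt{x^2+v^2}$. Then \eqref{eq:shift} gives the first claim.

Since $\mu$ is even and $\mu(1)=0$,
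\[
(\mu*J_v)(x)=\int\Big(\frac{J_v(x-y)+J_v(x+y)}2-J_v(x)\Big)\,d\mu(y).
\]
The norm of $J_v''$ in $L^1((1+|x|/v)^8dx)$ is bounded uniformly in $v\ge2$. By Taylor's formula, the integrand has norm $\lesssim y^2(1+|y|)^8$ in this space. The second claim follows because $1+(x^2+v^2)^4\lesssim v^8(1+|x|/v)^8$.
\end{proof}

\section{Detailed Analysis of the Lower Bound for Arbitrary $\phi$}

\begin{proof}[Proof of Lemma~\ref{lem:plugin}]
Let $d(P,P')=\|\sqrt P-\sqrt{P'}\|_2$, and write $d(p,q)$ for this distance between $(p,1-p)$ and $(q,1-q)$. If $d(P,P')^2\le1/n$, the two sample laws have Hellinger affinity at least $1/2$. Le Cam's two-point bound then gives $|\theta(P)-\theta(P')|\lesssim r$. Subdividing the spherical arc from $\sqrt P$ to $\sqrt{P'}$, we get
\begin{equation}\label{eq:mod1}
|\theta(P)-\theta(P')|\lesssim r\big(1+\sqrt n\,d(P,P')\big)\qquad(P,P'\in\cM_k).
\end{equation}

\emph{The interval $[1/4,1/2]$.} We use a doubling argument of the kind familiar from the stability of Cauchy's equation. Add a linear function so that $\phi(1/4)=\phi(1/2)$. Let $t_0=1/(4\lceil\sqrt n\rceil)$. Put $\delta_t(x)=\phi(x+t)-\phi(x)$ whenever $0\le t\le t_0$ and $x,x+t\in[1/4,1/2]$.

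Compare $(x+t,y,1-x-y-t)$ with $(x,y+t,1-x-y-t)$, padded with zeros. By \eqref{eq:mod1}, $|\delta_t(x)-\delta_t(y)|\lesssim r$. The values of $\delta_{t_0}$ along the grid of mesh $t_0$ sum to zero, so $|\delta_{t_0}|\lesssim r$.

Let $\Omega=\sup_{t,x}|\delta_t(x)|$, which is finite because $\phi$ is bounded. We have
\begin{align*}
2\delta_t(x)&=\delta_{2t}(1/4)+O(r)&&(t\le t_0/2),\\
\delta_t(x)&=-\delta_{t_0-t}(1/4+t)+O(r)&&(t\ge t_0/2).
\end{align*}
Together these give $\Omega\le\Omega/2+O(r)$, so $\Omega\lesssim r$. Hence $|\phi(x)-\phi(y)|\lesssim r(1+\sqrt n|x-y|)$ on $[1/4,1/2]$.

\emph{The whole interval.} Apply \eqref{eq:mod1} to the vectors $(p,\frac{1-p}2,\frac{1-p}2)$ with $p\le1/2$, and then to $(p,1-p)$ with $p\ge1/2$. Passing through $1/2$ if necessary, we obtain
\begin{equation}\label{eq:mod2}
|\phi(p)-\phi(q)|\lesssim r\big(1+\sqrt n\,d(p,q)\big)\qquad(p,q\in[0,1]).
\end{equation}

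\emph{Small probabilities.} If $0<p\vee q\le1/4$, let $m=(k-1)\wedge\lfloor1/(2(p\vee q))\rfloor$. Then $1/m\asymp w(p\vee q)$. Compare the vector consisting of $m$ entries $p$ and one entry $1-mp$ with the corresponding vector for $q$. Their distance is $d(mp,mq)\le\sqrt{2m}\,d(p,q)$. By \eqref{eq:mod1} and \eqref{eq:mod2}, $m|\phi(p)-\phi(q)|\lesssim r(1+\sqrt{nm}\,d(p,q))$. Therefore, for all $p,q\in[0,1]$,
\[
(\phi(p)-\phi(q))^2\lesssim r^2w(p\vee q)\big(1+n\,d(p,q)^2\big).
\]
For $0<p<1$, put $q=N/n$ and take expectations, using
\[
\E(p\vee q)\le2p,\qquad d(p,q)^2\le\frac{(p-q)^2}{p(1-p)},\qquad (p\vee q)\,d(p,q)^2\le\frac{2(p-q)^2}{1-p}.
\]
This gives the claim. The cases $p=0$ and $p=1$ are trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dualpoi}]
Let $\mathcal V$ be the convex set of pairs $(\nu_+,\nu_-)$ of finitely supported positive measures on $[0,1]$ with $(\nu_++\nu_-)(w)=1$. For such a pair, put
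\[
a_l^\pm=\int\Pr\{\Poi(np)=l\}\,d\nu_\pm(p),\qquad
\Sigma=\sum_{l\ge0}\frac{(a_l^+-a_l^-)^2}{a_l^++a_l^-},
\]
with $0/0=0$. We first show that, for an absolute constant $C_1$,
\begin{equation}\label{eq:test}
(\nu_+-\nu_-)(\varphi)\le C_1r(1+\Sigma).
\end{equation}

Let $\lambda=1/(25(1+\Sigma))$. Draw a Poisson point process $p_1,\dots,p_J$ with intensity $\lambda\nu_\pm$, in random order, and put $s=\sum_ip_i$. Then $\E J\le k/25$ and $\E s\le1/25$. Except with probability $2/25$, we have $J<k$ and $s\le1$, and we set
\[
P=(p_1,\dots,p_J,0,\dots,0,1-s)\in\cM_k .
\]
The sum $\sum_{i\le J}\varphi(p_i)$ has mean $\lambda\nu_\pm(\varphi)$ and variance $\lambda\nu_\pm(\varphi^2)\le r^2$. Also $|\varphi(1-s)|\le2r$.

The total variation distance between $\Bin(n,s)$ and $\Poi(ns)$ is at most $s$ \cite{BH84}. So $(N_1,\dots,N_J)$, which determines the histogram, can be coupled to independent $\Poi(np_i)$ counts with failure probability at most $s$. Apply an estimator of risk at most $r^2$ and use Chebyshev's inequality. We obtain a statistic of $J$ and the Poisson counts that, under either sign, lies within $O(r)$ of $\lambda\nu_\pm(\varphi)$ with probability at least $1-3/25-1/8>3/4$.

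The numbers of points with counts $l=0,1,\dots$ are sufficient for the sign. They are independent Poisson variables with means $\lambda a_l^\pm$, so the two laws are within total variation $\sqrt{\lambda\Sigma}\le1/5$. The two intervals of radius $O(r)$ must therefore intersect. This proves \eqref{eq:test}.

Now put $\tau=4C_1r$. For sequences $g=(g_l)_{l\ge0}$ with $|g_l|\le\tau/2$, define
\[
\Phi(g,\nu)=(\nu_+-\nu_-)(\varphi)-\sum_l(a_l^+-a_l^-)g_l+\frac1\tau\sum_l(a_l^++a_l^-)g_l^2 .
\]
These sequences form a compact convex set in the product topology. The function $\Phi$ is continuous and convex in $g$, and affine in $\nu\in\mathcal V$. Under these conditions, Fan's minimax theorem \cite{Fan53} gives $\min_g\sup_\nu\Phi=\sup_\nu\min_g\Phi$.

The inner minimum on the right is attained at $g_l=\frac\tau2(a_l^+-a_l^-)/(a_l^++a_l^-)$. Its value is $(\nu_+-\nu_-)(\varphi)-\tau\Sigma/4$, which is at most $C_1r$ by \eqref{eq:test}. Hence one $g$ satisfies $\Phi(g,\nu)\le C_1r$ for all $\nu$. Let one of $\nu_\pm$ be a point mass of size $1/w(p)$ at $p$, and let the other vanish. The two choices give
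\[
|\E g(\tilde N)-\varphi(p)|+\tau^{-1}\E g(\tilde N)^2\le C_1r\,w(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depoi}]
Take a sequence of Bernoulli$(p)$ trials and an independent $n'\sim\Poi(n)$. Let $N$ and $\tilde N$ count the successes in the first $n$ and $n'$ trials. Define
\[
\bar g(l)=\E[g(\tilde N)\mid N=l,\ n'\le n].
\]
This is a mixture of hypergeometric averages and does not depend on $p$. The median of $\Poi(n)$ is $n$, so $\Pr\{n'\le n\}\ge1/2$. Jensen's inequality gives the first claim, and also
\[
(\E\bar g(N)-\E g(\tilde N))^2\le2\Var\E[g(\tilde N)\mid n'].
\]
For $p=0$ the right side is zero. For $p>0$, sort the $n'$ trials into $m=\lfloor1/p\rfloor$ disjoint categories of probability $p$ and a remainder. The category counts $\tilde N_1,\dots,\tilde N_m$ are independent $\Poi(np)$ variables, and
\[
\E[g(\tilde N)\mid n']=\E\Big[\frac1m\sum_{i=1}^mg(\tilde N_i)\Bigm|n'\Big].
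\]
Its variance is therefore at most $\Var g(\tilde N)/m\le2p\,\E g(\tilde N)^2$.
\end{proof}

\end{document}
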